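\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\cone}{\overline{\Gamma}{}^{*}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{On essentially conditional Ingleton inequalities\\
and the cone of almost entropic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2011, T.~Kaced and A.~Romashchenko showed that three conditional versions of
Ingleton's inequality are essentially conditional: their constraints cannot be
replaced by Lagrange multipliers.

We decide this question for every list of Shannon-type constraints on four
random variables. Multipliers exist only when they are already supplied by
Shannon's inequalities and the Zhang--Yeung inequality. One special case answers
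a question of G\'omez, Mej\'{\i}a and Montoya. For one list of constraints we
also prove that, when they hold with precision $t$, the largest normalized
violation of Ingleton's inequality is $\Theta(t\log(1/t))$. Consequently, the
cone of almost entropic points is not semialgebraic for any number $n\ge4$ of
random variables. We give a tight counterpart of this bound for Kolmogorov
complexity.
\end{abstract}

\section{Introduction}

All random variables in this paper have finite range, and logarithms are binary.
The \emph{entropy profile} of $(X_1,\ldots,X_n)$ lists the entropies of its
$2^n-1$ non-empty subtuples. Limits of entropy profiles are called \emph{almost
entropic} points. They form a closed convex cone
$\cone_n\subset\mathbb{R}^{2^n-1}$, whose dual is the cone of all linear
information inequalities~\cite{yeung}. For $n\le3$ the cone $\cone_n$ is
described by Shannon's inequalities. For $n\ge4$ it is not even polyhedral, by a
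theorem of F.~Mat\'u\v{s}~\cite{matus-inf}.

The case of four variables is governed by the Ingleton expression
$$
\square=I(C:D|A)+I(C:D|B)+I(A:B)-I(C:D).
$$
It can be negative, but Z.~Zhang and R.W.~Yeung~\cite{zy98} proved that always
\begin{equation}\label{zy}
\square+I(C:D|A)+I(A:C|D)+I(A:D|C)\ge0 .
\end{equation}
There are also \emph{conditional} inequalities of the form ``if $\beta=0$ then
$\square\ge0$'', where $\beta$ is a sum of basic information quantities. Such an
inequality is \emph{essentially conditional} if there is no constant $\kappa$
for which $\square+\kappa\beta\ge0$ holds for all distributions. The main theorem
of Kaced and Romashchenko~\cite[Theorem~3]{kr11} says that this happens when
$\beta$ is one of
\begin{equation}\label{three}
I(A:B)+I(A:B|C),\qquad I(A:B|C)+H(C|A,B),\qquad I(A:B|C)+I(B:D|C).
\end{equation}
Further examples were found in \cite{kr12,kr13}. M.~Studen\'y~\cite{studeny} and
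T.~Boege~\cite{boege} showed that, up to symmetry, exactly ten minimal lists of
conditional independences imply $\square\ge0$, and that five of these
implications are essentially conditional.

This does not tell us what happens for longer lists, since adding a constraint
may make a multiplier possible. The most prominent undecided case was
\begin{equation}\label{gmm}
\Delta'=I(A:C|D)+I(A:D|C)+I(B:C|D)+I(B:D|C).
\end{equation}
A.~G\'omez, C.~Mej\'{\i}a and J.A.~Montoya~\cite{gmm} asked whether
``$\Delta'=0\Rightarrow\square\ge0$'' is essentially conditional. They showed
that a positive answer implies that $\cone_4$ is not \emph{semialgebraic}, that
is, not a finite Boolean combination of sets defined by real polynomial
inequalities. Both problems are described as open by T.~Boege and
L.~Bouthat~\cite{bb}, who proved that for Gaussian variables a multiplier for
$\Delta'$ does exist. In the other direction, if $\Delta'\le t$ and
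$H(A,B,C,D)\le1$, then $-\square=O(t\log(1/t))$. This follows from a series of
inequalities of R.~Dougherty, C.~Freiling and K.~Zeger~\cite{dfz}; other proofs
were given by R.~Matveev and A.~Romashchenko~\cite{mr} and by
L.~Csirmaz~\cite{csirmaz}.

In this paper we find all Shannon-type expressions $\beta$ that admit a
multiplier (Theorem~\ref{th-class}). Apart from the cases that follow from
Shannon's inequalities, $\beta$ must involve all three extra terms
of~(\ref{zy}), possibly with $A$ and $B$ exchanged. So there is no multiplier
even for the sum of the three expressions~(\ref{three}), and the answer to the
question of~\cite{gmm} is positive.

We then measure how badly multipliers fail for the expression
\begin{equation}\label{delta}
\Delta=I(C:D|A)+I(A:D|C)+I(C:D|B)+I(B:D|C).
\end{equation}
Among almost entropic points with $H(A,B,C,D)\le1$ and $\Delta\le t$, the largest
value of $-\square$ is $\Theta(t\log(1/t))$ (Theorem~\ref{th-rate}). It follows
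that $\cone_n$ is not semialgebraic for all $n\ge4$ (Theorem~\ref{th-semialg}).
The proof of these two theorems does not use Theorem~\ref{th-class}. The idea of
excluding semialgebraicity by a logarithmic growth rate is due to~\cite{gmm}. It
was recently carried out by H.~Sun~\cite{sun} for a different object, the cone of
rank functions of $20$ or more linear subspaces.

Some questions remain. The constants in our two bounds for $\Delta$ differ by a
factor of~$2$. For $\Delta'$ we match the known upper bound only up to a factor
of $\log\log(1/t)$. We also do not settle the question from \cite{kr11,kr13}
whether the third constraint in~(\ref{three}) implies $\square\ge0$ for almost
entropic points.

In Section~\ref{sec-ineq} we prove the series of inequalities behind the upper
bound. Section~\ref{sec-class} contains the classification, and
Section~\ref{sec-cone} the results on $\cone_n$. Section~\ref{sec-kolm} deals with
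Kolmogorov complexity.

\section{A conditional inequality with an almost linear error term}
\label{sec-ineq}

The implication ``$\Delta=0\Rightarrow\square\ge0$'' is known. It follows from
the inequalities of Mat\'u\v{s}~\cite{matus-inf}, which give an error term of
order $\sqrt t$; see also~\cite{kr13}. We need a much smaller error term.

\begin{theorem}\label{th-ineq}
Let $s\ge0$ be an integer and $c_s=(s-2)2^s+2$. For all random variables
$A,B,C,D,E$,
\begin{equation}\label{series}
(2^s-1)\bigl(\square+I(C:D|E)+I(E:D|C)\bigr)+I(E:C|D)+c_s\Delta\ge0 .
\end{equation}
\end{theorem}

For $s=1$ this is the inequality of Makarychev, Makarychev, Romashchenko and
Vereshchagin~\cite{mmrv}. The proof uses the copy trick of Zhang and
Yeung~\cite{zy97,zy98}, and it halves one term at each step, as
in~\cite{dfz,mr,csirmaz}. The difference lies in the step itself. We do not
accumulate copies of $A$ and $B$. We keep $D$ and $E$ fixed and resample $C$,
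either through $A$ or through~$B$.

\begin{lemma}\label{triangle}
If $I(U:W|V,D)=0$, then $I(U:D|W)\le I(U:D|V)+I(V:D|W)$.
\end{lemma}
\begin{proof}
We have $I(U:D|W)\le I(U,V:D|W)=I(V:D|W)+I(U:D|V,W)$. The last term is at most
$I(U:D,W|V)=I(U:D|V)+I(U:W|V,D)=I(U:D|V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-ineq}]
Put
$$
u=I(E:C|D),\qquad v=I(E:D|C),\qquad g=I(C:D)-I(E:D).
$$
Since $I(C:D|E)=g+v$, inequality~(\ref{series}) reads
\begin{equation}\label{series2}
(2^s-1)(\square+g+2v)+u+c_s\Delta\ge0 .
\end{equation}
We use induction on $s$. For $s=0$ the claim is $u\ge0$. Assume that it holds for
some $s$ and all distributions.

Only the distributions of $(A,B,C,D)$ and $(C,D,E)$ enter~(\ref{series2}). Hence
we may assume that $E$ is independent of $(A,B)$ given $(C,D)$. For
$Z\in\{A,B\}$, draw $C_Z$ from the conditional distribution of $C$ given $(Z,D)$,
using fresh randomness. Then $(C_Z,Z,D)$ is distributed as $(C,Z,D)$.
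Conditionally on $D$, both $E\to C\to Z$ and $E\to Z\to C_Z$ are Markov chains.
Write $u_Z=I(E:C_Z|D)$ and $v_Z=I(E:D|C_Z)$.

Applying Lemma~\ref{triangle} to the two chains, we get
\begin{equation}\label{two}
I(E:D|Z)\le v+I(C:D|Z),\qquad v_Z\le I(E:D|Z)+I(Z:D|C).
\end{equation}
Therefore
\begin{equation}\label{vstep}
v_A+v_B\le2v+\Delta .
\end{equation}
The second chain also gives
$$
u_Z\le I(E:Z|D)=I(E:Z)+I(E:D|Z)-I(E:D).
$$
Moreover,
$$
I(E:A)+I(E:B)\le I(A:B)+I(E:A,B)\le I(A:B)+I(E:C,D)=I(A:B)+I(E:D)+u .
$$
Together with the first inequality in~(\ref{two}), these bounds yield
\begin{equation}\label{ustep}
u_A+u_B\le I(A:B)-I(E:D)+u+2v+I(C:D|A)+I(C:D|B)=\square+g+2v+u .
\end{equation}

The pair $(C_Z,D)$ is distributed as $(C,D)$. So we can attach to $(C_Z,D,E)$ new
variables $A',B'$ such that $(A',B',C_Z,D)$ is distributed as $(A,B,C,D)$. For
this quintuple the values $\square$, $\Delta$ and $g$ are unchanged, and the
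induction hypothesis gives
$$
(2^s-1)(\square+g+2v_Z)+u_Z+c_s\Delta\ge0 .
$$
We add these inequalities for $Z=A$ and $Z=B$ and use (\ref{vstep})
and~(\ref{ustep}). The result is
$$
(2^{s+1}-1)(\square+g+2v)+u+(2c_s+2^{s+1}-2)\Delta\ge0 ,
$$
and $2c_s+2^{s+1}-2=c_{s+1}$.
\end{proof}

Take $E=C$ and note that $(s-1)(2^s-1)-c_s=2^s-s-1\ge0$. By continuity we obtain
the following bound.

\begin{corollary}\label{cor}
For every integer $s\ge1$ and every point of $\cone_4$,
$$
-\square\le\frac{H(C|D)}{2^s-1}+(s-1)\Delta .
$$
\end{corollary}

\section{Constraints that cannot be replaced by Lagrange multipliers}
\label{sec-class}

For four variables there are $28$ \emph{elemental} quantities. Four of them are
the entropies of one variable given the other three. The remaining $24$ are the
mutual informations of two variables given a subset of the other two. Every basic
quantity $I(U:V|W)$ or $H(U|W)$ is a sum of elemental ones~\cite{yeung}. So every
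list of constraints saying that some basic quantities vanish can be written as
$\beta=0$, where $\beta$ is a positive combination of elemental quantities.

The expression $\square$ is invariant under the exchanges $A\leftrightarrow B$
and $C\leftrightarrow D$, which we call \emph{symmetries}. The following
identities are known \cite{ms95,studeny,boege} and are checked by expanding both
sides:
\begin{align}
\square&=I(C:D|A)+I(C:D|B)+I(A:B)-I(C:D)\label{m1}\\
&=I(C:D|B)+I(A:C|D)+I(A:B)-I(A:C)\label{m2}\\
&=I(A:B|C)+I(A:C|D)+I(C:D|B)-I(A:C|B)\label{m3}\\
&=I(A:B|C)+I(A:B|D)+I(C:D|A,B)-I(A:B|C,D)\label{m4}\\
&=I(A:B|C)+I(A:C|D)+I(C:D|A,B)-I(A:C|B,D).\label{m5}
\end{align}
Let $\mathcal S$ consist of the five subtracted terms and their images under the
symmetries. It has $1+4+4+1+4=14$ members. The other ten elemental mutual
informations form three groups:
\begin{align*}
\mathcal T_A&=\{I(C:D|A),\ I(A:C|D),\ I(A:D|C)\},\\
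\mathcal T_B&=\{I(C:D|B),\ I(B:C|D),\ I(B:D|C)\},\\
\mathcal R&=\{I(A:B),\ I(A:B|C),\ I(A:B|D),\ I(C:D|A,B)\}.
\end{align*}

\begin{theorem}\label{th-class}
Let $\mathcal L$ be a set of elemental quantities, and let $\beta$ be a linear
combination of its members with positive coefficients. There exists a constant
$\kappa$ such that $\square+\kappa\beta\ge0$ for all distributions $(A,B,C,D)$ if
and only if
$$
\mathcal L\cap\mathcal S\ne\emptyset,\qquad\mbox{or}\qquad
\mathcal T_A\subseteq\mathcal L,\qquad\mbox{or}\qquad
\mathcal T_B\subseteq\mathcal L .
$$
\end{theorem}

Since $H(C|A,B)=I(C:D|A,B)+H(C|A,B,D)$, the sum of the three
expressions~(\ref{three}) satisfies none of these conditions. Neither does
$\Delta'$. Thus the theorem contains~\cite[Theorem~3]{kr11} and answers the
question of~\cite{gmm}.

The proof uses two published results.

\smallskip\noindent
\emph{Balancing} (T.~Chan~\cite{chan}). Suppose that $\sum_Jc_JH(X_J)\ge0$ holds
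for all distributions, and put $r_j=\sum_{J\ni j}c_J$. Then the inequality remains
valid after we subtract $\sum_jr_jH(X_j|(X_k)_{k\ne j})$ from its left-hand side.

\smallskip\noindent
\emph{Progression-free sets} (F.~Behrend~\cite{behrend}). For odd $m\to\infty$
there are sets $\Lambda\subset\Z_m$ of size $\ell=m^{1-o(1)}$ in which
$\lambda_1+\lambda_2=2\lambda_3$ implies $\lambda_1=\lambda_2=\lambda_3$. (Take a
progression-free set of integers in $[1,(m-1)/2]$.)

\smallskip
We use $\Lambda$ in the manner of Ruzsa and Szemer\'edi~\cite{rs}. Choose
$i\in\Z_m$ and $\lambda\in\Lambda$ uniformly and independently, and put
$$
\sigma=i-\lambda,\qquad\tau=i+\lambda,\qquad S=\sigma+\Lambda,\qquad
T=\tau-\Lambda,\qquad\delta=\log(m/\ell)=o(\log m).
$$
We call $\sigma,\tau,i$ the \emph{labels}. If $\sigma+\lambda_1=\tau-\lambda_2$,
then $\lambda_1+\lambda_2=2\lambda$. Hence
$$
S\cap T=\{i\}.
$$
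Each label is uniform on $\Z_m$, and any two labels determine $(i,\lambda)$.
Hence
\begin{equation}\label{labels}
I(\sigma:\tau)=I(\sigma:i)=I(\tau:i)=\delta,\qquad
H(i|\sigma)=H(i|\tau)=H(\sigma|\tau)=I(\sigma:\tau|i)=\log\ell .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th-class}]
If $\mathcal L$ meets $\mathcal S$, a multiplier is given by one of
(\ref{m1})--(\ref{m5}) or a symmetric identity. If $\mathcal L$ contains
$\mathcal T_A$ or $\mathcal T_B$, it is given by~(\ref{zy}) or its symmetric
version.

Suppose now that none of the three conditions holds, but
$\square+\kappa\beta\ge0$ is valid. We may assume $\kappa\ge0$. All the sums
$r_j$ vanish for $\square$ and for the elemental mutual informations. So
balancing removes exactly the conditional entropies from $\beta$. What remains of
$\mathcal L$ lies in a set of eight quantities
$$
(\mathcal R\cup\mathcal T_A\cup\mathcal T_B)\setminus\{P,Q\},\qquad
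P\in\mathcal T_A,\quad Q\in\mathcal T_B .
$$
Up to symmetries, the nine pairs $(P,Q)$ reduce to the cases (a)--(d) below, which
cover $1$, $2$, $2$ and $4$ pairs respectively. In each case we construct
distributions for which these eight quantities are $o(\log m)$, while
$\square\le-(1-o(1))\log m$. For large odd $m$ this contradicts the inequality.

\medskip\noindent
(a) \emph{$P=I(C:D|A)$ and $Q=I(C:D|B)$.}
Let $X$ be a uniform binary vector with coordinates indexed by $\Z_m$,
independent of the labels. Let $X^S$ be $X$ with the coordinates in $S$ replaced
by zeros, and let $e_i$ be the $i$th unit vector. Fix an $\ell\times m$ matrix $M$
over $\F_2$, to be chosen below, and put
$$
C=X,\qquad D=X+e_i,\qquad A=(\sigma,MX^S),\qquad B=(\tau,X^T).
$$
Each of $C$ and $D$ is independent of the labels. Since $i\in S\cap T$, we have
$C^S=D^S$ and $C^T=D^T$. So, given either one of $C$ and $D$, the variables $A$,
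$B$ and the other one are in one-to-one correspondence with $\sigma$, $\tau$ and
$i$ respectively. This gives
\begin{equation}\label{casea}
\begin{aligned}
&I(A:C|D)=I(A:D|C)=I(\sigma:i), &\quad& I(B:C|D)=I(B:D|C)=I(\tau:i),\\
&I(A:B|C)=I(A:B|D)=I(\sigma:\tau), && I(A:B|C,D)=I(\sigma:\tau|i).
\end{aligned}
\end{equation}
By~(\ref{labels}), the first six of these quantities equal $\delta$ and the last
one equals $\log\ell$.

Let $\rho$ be the expected rank of the $\ell\times(\ell-1)$ submatrix of $M$ formed
by the columns in $T\setminus S$. Given $B$ and $\sigma$, the $\ell$ coordinates of
$X$ in $T$ are uniform, and $A$ reveals on average $\rho$ bits about them. Thus
$H(A|B)=\log\ell+\rho$ and $H(C|A,B)=\ell-\rho$. As $H(A)\le\log m+\ell$, we get
$$
I(A:B)\le\delta+\ell-\rho,\qquad I(C:D|A,B)\le\ell-\rho .
$$
The left kernel of a uniformly random $\ell\times(\ell-1)$ binary matrix has
$2^{\ell-\mathrm{rank}}$ elements, and its expected size is
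$1+(2^\ell-1)2^{-(\ell-1)}<3$. By Jensen's inequality and averaging, some $M$ has
$\ell-\rho\le2$. For this $M$ all eight quantities are at most $\delta+2$,
and~(\ref{m4}) gives $\square\le2\delta+2-\log\ell$.

\medskip\noindent
(b) \emph{$P=I(A:C|D)$ and $Q=I(B:C|D)$.}
Let $N=2\ell^2$, which exceeds $m$ for large $m$. Let $f$ be a uniformly random
injection $\Z_m\to\{1,\ldots,N\}$, independent of the labels. Put
$$
C=f,\qquad D=f(i),\qquad A=f(S),\qquad B=f(T),
$$
where $A$ and $B$ are unordered sets. Given $C$, the variables $A,B,D$ are
functions of $\sigma,\tau,i$ respectively. So $I(A:B|C)$, $I(A:D|C)$ and
$I(B:D|C)$ are at most $\delta$. Since $A\cap B=\{D\}$, we have $I(C:D|A,B)=0$.
Next, $H(D|A)\le\log\ell$ and $H(D|A,C)\ge H(D|\sigma,C)=\log\ell$. Hence
$I(C:D|A)=0$, and in the same way $I(C:D|B)=0$.

By symmetry, $(A,B)$ is uniform on the pairs of $\ell$-element sets that have
exactly one common point. Let $q$ be the probability that two independent uniform
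$(\ell-1)$-element subsets of an $(N-1)$-element set are disjoint. Then
$q\ge1-(\ell-1)^2/(N-1)\ge1/2$. Two independent uniform $\ell$-element subsets of
$\{1,\ldots,N\}$ have exactly one common point with probability
$N(\ell/N)^2q=q/2$. Therefore
$$
I(A:B|D)=\log(1/q)\le1,\qquad I(A:B)=\log(2/q)\le2 .
$$
Finally, $I(C:D)=\log N-\log m=1+\log\ell-\delta$. So~(\ref{m1}) gives
$\square\le1+\delta-\log\ell$.

\medskip\noindent
(c) \emph{$P=I(A:C|D)$ and $Q=I(B:D|C)$.}
Here $\Lambda$ is not needed. Consider the group $G=\F_2^m\times\Z_m$. For
$x\in\{0,1\}^{\Z_m}$ let $\gamma(x)=(x,\sum_jjx_j)\in G$ be the vector $x$ together
with its Varshamov--Tenengolts checksum. Let $i$ be uniform in $\Z_m$, let $x$ be
uniform among the vectors with $x_i=0$, and let $y=x+e_i$. Put $w=(e_i,i)$, so that
$\gamma(y)=\gamma(x)+w$. Take $C$ uniform in $G$ and independent of $(i,x)$, and put
$$
A=C-w,\qquad D=C+\gamma(x),\qquad B=C+\gamma(y).
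$$
Each of $A,B,C,D$ is uniform in $G$ and independent of $(i,x)$. The differences
$$
C-A=B-D=w,\qquad D-C=\gamma(x),\qquad D-A=B-C=\gamma(y)
$$
are in one-to-one correspondence with $i$, $x$ and $y$ respectively. Hence
\begin{gather*}
I(A:D|C)=I(B:C|D)=I(i:x),\\
I(A:B|C)=I(A:B|D)=I(C:D|A)=I(C:D|B)=I(i:y).
\end{gather*}
Both values are at most $1$, because $H(x|i)=H(y|i)=m-1$.

The difference $B-A=\gamma(x)+(0,2i)$ determines $x$, and then $i$, since $m$ is odd.
So $I(C:D|A,B)=0$ and $I(A:B)=\log|G|-H(i,x)=1$. On the other hand,
$I(C:D)=\log|G|-H(x)\ge\log m$. By~(\ref{m1}), $\square\le3-\log m$.

\medskip\noindent
(d) \emph{$P=I(C:D|A)$ and $Q=I(B:C|D)$.}
Let $\Omega$ be the disjoint union of $\Z_m$ and $\Z_m\times\{1,\ldots,\ell\}$, and let
$N=|\Omega|=m(\ell+1)$. For $a\in\Z_m$ consider the $2\ell$-element set
$$
W_a=(a+\Lambda)\cup(\{a\}\times\{1,\ldots,\ell\})\subset\Omega .
$$
Let $f$ be a uniformly random bijection $\Omega\to\{1,\ldots,N\}$, independent of the
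labels. Put
$$
C=f,\qquad A=f(i),\qquad D=f(W_\sigma),\qquad
B=\bigl(\tau,\ (f(W_{\tau-2\mu}))_{\mu\in\Lambda}\bigr).
$$
Thus $B$ contains a list of unordered sets indexed by $\Lambda$. Since
$\sigma=\tau-2\lambda$, the entry with index $\lambda$ is $D$.

Given $C$, the variables $A,B,D$ are functions of $i,\tau,\sigma$ respectively. So
$I(A:B|C)$, $I(A:D|C)$ and $I(B:D|C)$ are at most $\delta$. The index $\lambda$ is
independent of $(f,\tau)$, hence of $(B,C)$. Therefore
$I(C:D|B)\le I(C:\lambda|B)=0$.

The set $F=\{i\}\cup(\{\sigma\}\times\{1,\ldots,\ell\})$ lies in $W_\sigma$ and is
disjoint from $W_{\tau-2\mu}$ for $\mu\ne\lambda$. Indeed, $\tau-2\mu\neq\sigma$, and
$i=\tau-2\mu+\lambda'$ with $\lambda'\in\Lambda$ would give $\lambda+\lambda'=2\mu$. This
has two consequences. First, $A$ occurs in exactly one entry of the list. So $(A,B)$
determines $\lambda$ and $D$, and $I(C:D|A,B)=0$. Second, permuting the values of $f$
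on $F$ does not change $B$. So $A$ is uniform on $f(F)$ given $(B,\lambda,f(F))$, and
$H(A|B,\lambda)\ge\log(\ell+1)$. We obtain
\begin{align*}
H(A|B)&=H(\lambda|B)+H(A|B,\lambda)\ge\log\ell+\log(\ell+1),\\
H(A|B,D)&\ge H(A|B,\lambda)\ge\log(\ell+1),\\
H(A|C,D)&\ge H(A|C,\sigma)=\log\ell .
\end{align*}
Since $H(A)=\log N$ and $H(A|D)\le\log(2\ell)$, it follows that
$$
I(A:B)\le\delta,\qquad I(A:B|D)\le1,\qquad I(A:C|D)\le1 .
$$
Finally, $I(A:C)=\log N-\log m=\log(\ell+1)$. So~(\ref{m2}) gives
$\square\le1+\delta-\log(\ell+1)$.
\end{proof}

\section{The cone of almost entropic points is not semialgebraic}\label{sec-cone}

For $t>0$ let $\varphi(t)$ be the maximum of $-\square$ over the compact set of points
of $\cone_4$ with $H(A,B,C,D)\le1$ and $\Delta\le t$.

\begin{theorem}\label{th-rate}
As $t\to0$,
$$
\Bigl(\frac12-o(1)\Bigr)\,t\log\frac1t\ \le\ \varphi(t)\ \le\
t\Bigl\lceil\log\Bigl(1+\frac1t\Bigr)\Bigr\rceil .
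$$
\end{theorem}
\begin{proof}
Apply Corollary~\ref{cor} with $s=\lceil\log(1+1/t)\rceil$. Then $1/(2^s-1)\le t$,
so $\varphi(t)\le t+(s-1)t=st$.

For the lower bound we take a biased version of a classical counterexample to
Ingleton's inequality, the ``ringing bells'' distribution (see, e.g., \cite{cc}).
Let $A$ and $B$ be independent bits, each equal to $1$ with probability $p$, and let
$$
C=A\vee B,\qquad D=A\wedge B .
$$
Once $A$ or $B$ is fixed, one of $C,D$ is constant. So
$I(C:D|A)=I(C:D|B)=I(A:B)=0$. The binary entropy function satisfies
$\eta(x)=x\log(e/x)+O(x^2)$. As $p\to0$ we get
\begin{align*}
H(D)&=\eta(p^2)=p^2\log(e/p^2)+O(p^4),\\
H(D|C)&=p(2-p)\,\eta\Bigl(\frac p{2-p}\Bigr)=p^2\log(2e/p)+O(p^3),\\
H(D|A,C)=H(D|B,C)&=p\,\eta(p)=p^2\log(e/p)+O(p^3).
\end{align*}
Consequently,
\begin{equation}\label{bells}
-\square=p^2\log\frac1{2p}+O(p^3),\qquad\Delta=2p^2+O(p^3),\qquad
H(A,B,C,D)=2\eta(p).
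\end{equation}
Dividing the entropy profile by $2\eta(p)$ gives a point of $\cone_4$ with total
entropy $1$. At this point $\Delta$ takes the value
$t(p)=(1+o(1))\,p/\log(1/p)$, and
$$
-\square=\Bigl(\frac12+o(1)\Bigr)\,t(p)\log\frac1p
=\Bigl(\frac12+o(1)\Bigr)\,t(p)\log\frac1{t(p)} .
$$
The function $t(p)$ is continuous, positive for small $p$, and tends to $0$. So it
takes all sufficiently small positive values.
\end{proof}

We now use two standard facts of real algebraic geometry~\cite{bcr}. A set defined
from semialgebraic sets by a first-order formula is semialgebraic (the
Tarski--Seidenberg theorem). A semialgebraic function that is positive on some
interval $(0,\varepsilon)$ equals $(c+o(1))t^r$ as $t\to0$, for some $c>0$ and some
rational $r$ (the Puiseux expansion).

\begin{theorem}\label{th-semialg}
For every $n\ge4$, neither $\cone_n$ nor the cone of linear information inequalities
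for $n$ random variables is semialgebraic.
\end{theorem}
\begin{proof}
These closed convex cones are dual to each other. So if one of them is semialgebraic,
both are. Then $\cone_4$, which is a coordinate projection of $\cone_n$, is
semialgebraic, and so is the function $\varphi$. Hence $\varphi(t)=(c+o(1))t^r$. By
Theorem~\ref{th-rate}, the lower bound forces $r<1$ and the upper bound forces
$r\ge1$. This is a contradiction.
\end{proof}

In particular, $\cone_n$ is not the projection of the feasible set of any
semidefinite program.

Define $\psi(t)$ in the same way as $\varphi(t)$, with $\Delta'$ from~(\ref{gmm}) in
place of $\Delta$. Recall that $\psi(t)=O(t\log(1/t))$ by \cite{dfz,mr,csirmaz}. A
variation of construction~(a) shows that this bound is nearly optimal.

\begin{proposition}
As $t\to0$, we have
$\psi(t)=\Omega\bigl(t\log(1/t)/\log\log(1/t)\bigr)$.
\end{proposition}
\begin{proof}
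We use Behrend's sphere argument with two different scales. Let $d$ be large and let
$J=\{1,\ldots,d^2\}^d$. The squared Euclidean norm takes at most $d^7+1$ values on
$\{-d^3,\ldots,d^3\}^d$. So this box has a subset $U$ lying on a sphere centred at the
origin, with
$$
(2d^3+1)^d/(d^7+1)\le|U|\le(2d^3+1)^d .
$$
Choose $i\in J$ and $w\in U$ uniformly and independently, and put
$$
\sigma=i-w,\qquad\tau=i+w,\qquad S=(\sigma+U)\cap J,\qquad T=(\tau-U)\cap J .
$$
By strict convexity $S\cap T=\{i\}$. Each of $\sigma,\tau$ takes at most
$(2d^3+d^2)^d\le\sqrt e\,(2d^3+1)^d$ values, so its entropy is at most
$\log|U|+O(\log d)$. It follows that
\begin{gather*}
I(\sigma:i)=O(\log d),\qquad I(\tau:i)=O(\log d),\qquad I(\sigma:\tau|i)=\log|U|,\\
I(\sigma:\tau)\le\log|U|-\log|J|+O(\log d).
\end{gather*}
Define $A,B,C,D$ as in case~(a), with coordinates indexed by $J$ and with $M$ the
identity matrix. Equalities~(\ref{casea}) hold for the same reason as before, and
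$I(C:D|A,B)\le H(C|A,B)=1$. Thus $\Delta'\le K\log d$ for a constant $K\ge2$.
By~(\ref{m4}),
$$
\square\le\log|U|-2\log|J|+O(\log d)\le-d\log d+O(d).
$$
Also $H(A,B,C,D)\le|J|+\log|J|+\log|U|\le2d^{2d}$.

Given a small $t$, take the largest $d$ with $d^{2d}\le1/t$, and multiply the entropy
profile by $t/(K\log d)$. The resulting point has total entropy at most $1$,
$\Delta'\le t$, and $-\square=\Omega(td)$. It remains to note that
$d=\Theta(\log(1/t)/\log\log(1/t))$.
\end{proof}

\section{A constraint inequality for Kolmogorov complexity}\label{sec-kolm}

For binary strings $A,B,C,D$ we define $\square$ and $\Delta$ by the same formulas,
with Kolmogorov complexity $K$ in place of $H$. These quantities are meaningful only
up to $O(\log N)$, where $N=K(A,B,C,D)$. So the strongest natural form of the
constraint is $\Delta=O(\log N)$. Constraint inequalities for arbitrary strings, with
error terms of square-root type, were proved in~\cite{kr13}. Under our constraint the
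error term is only $\log^2N$, and this order cannot be improved.

We use the following fact from the proof of the theorem that entropy and complexity
satisfy the same linear inequalities~\cite{hrsv}. For every quadruple of strings of
joint complexity $N\ge2$ there is a quadruple of random variables whose $15$ entropies
differ from the corresponding complexities by $O(\log N)$, with an absolute constant.

\begin{proposition}
(a) If $N\ge2$ and $\Delta\le f$, where $f\ge\log N$, then $\square\ge-O(f\log N)$.

(b) There are quadruples of strings with arbitrarily large $N$ such that
$\Delta=O(\log N)$ and $\square\le-\Omega(\log^2N)$.
\end{proposition}
\begin{proof}
(a) Pass to random variables as above. They satisfy $\Delta=O(f)$ and $H(C|D)=O(N)$.
Corollary~\ref{cor} with $s=\lceil\log N\rceil$ gives $-\square=O(f\log N)$. Returning
to the strings changes $\square$ by $O(\log N)$.

(b) Let $r$ be a large integer, $k=\lceil\log r\rceil$ and $n=kr^2$. Consider the pairs
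of $n$-bit strings in which the patterns $11,10,01,00$ occur in exactly
$k$, $k(r-1)$, $k(r-1)$ and $k(r-1)^2$ positions. Let $(A,B)$ be such a pair of maximal
complexity, and let $C=A\vee B$ and $D=A\wedge B$ bitwise. The empirical distribution
of these strings is the one from Theorem~\ref{th-rate}, with $p=1/r$.

By counting strings of a given type, the complexity of each subtuple is at most $n$
times its entropy plus $O(\log n)$. The same holds for the complexity of $(A,B)$ given
this subtuple, with the conditional entropy. Since $K(A,B)\ge2n\eta(p)-O(\log n)$, the
chain rule for complexity shows that all these bounds are equalities up to
$O(\log n)$. Now~(\ref{bells}) gives
$$
N=\Theta(r\log^2r),\qquad\Delta=2k+O(\log r),\qquad-\square=k\log r-O(\log r).
$$
As $k=\Theta(\log r)=\Theta(\log N)$, the claim follows.
\end{proof}

\end{document}
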